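\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LE}{\mathrm{LE}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Slope and connectivity of Temperleyan forests}

\bigskip\bigskip

{\narrower
\noindent{\bf Abstract.} Under Temperley's bijection, the toroidal dimer model converges to a random spanning forest of a periodic planar graph. Sun showed that this forest has infinitely many components when the slope is non-zero and, under a condition on the Green's function, only one when the slope is zero. For positive weights we give a short proof which uses no determinant and no Green's function, and needs no such condition. We then recover the rest of Sun's statement, on wired boundary conditions and vanishing weights.
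\par}

\section{Introduction}

The dimer model is the study of random perfect matchings of a graph. Its partition function on the square grid was computed by Kasteleyn \cite{Kas61} and by Temperley and Fisher \cite{TF61}. On bi-periodic bipartite planar graphs, the ergodic Gibbs measures were classified according to their slope by Sheffield \cite{She05}, and computed in \cite{KOS06}.

A limit of random spanning trees of finite graphs need not be connected. Pemantle \cite{Pem91} showed that on $\Z^d$ it is connected exactly when $d\le4$. Wilson's algorithm \cite{Wil96} reduces this question to one about intersections of random walks, see \cite{BLPS01}, \cite{LPS03}.

Temperley's bijection (\cite{Tem74}, \cite{BP93}, \cite{KPW00}) links the two models. Let $G$ be a $\Z^2$-periodic planar graph with weights on its directed edges. A dimer configuration on the double of the torus $\G_N=G/(N\Z)^2$ gives a cycle rooted spanning forest of $\G_N$. As $N\to\infty$ in a fixed magnetic field, the dimer measure converges to an ergodic Gibbs measure $\mu$, and the forest converges to a random spanning forest $F$ of $G$.

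Sun \cite{Sun16} found that the number of components of $F$ is governed by the slope of $\mu$. We prove this in the following form, in which the weights are positive and $\mu$ is any ergodic Gibbs measure.

\begin{theorem}\label{A}
If the slope of $\mu$ is non-zero, then $F$ has a.s. infinitely many components.
\end{theorem}

\begin{theorem}\label{B}
If the slope of $\mu$ is zero, then $F$ is a.s. a single spanning tree.
\end{theorem}

In \cite{Sun16}, the second theorem is proved under a condition $(\star)$ on the Green's function, recalled in Section 5, and is conjectured in general. The precise version given there (Theorem 5.3) also identifies the tree as a limit of wired spanning trees, and the definitions allow some weights to vanish. These points are covered by the next theorem, which is not used in the proof of the first two.

\begin{theorem}\label{C}
For positive weights, $(\star)$ always holds, and the wired spanning trees of any exhaustion of $G$ converge to the tree of Theorem \ref{B}. For non-negative weights, let $\mu$ be the limit of the toroidal measures in any magnetic field. Then Theorem \ref{A} still holds. If $(\star)$ is satisfied, so do Theorem \ref{B} and the convergence of the wired trees.
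\end{theorem}

The proof of Theorems \ref{A} and \ref{B} has three steps. First, an invariant forest with finitely many trees has slope zero, whether or not it is Gibbs. Second, wired spanning trees produce \emph{some} ergodic Gibbs measure whose forest is connected. Third, there is only one ergodic Gibbs measure of slope zero.

The third step is Sheffield's theorem, which says nothing about forests. Sun's proof also rests on this classification, both to define $\mu$ and to pass from zero slope to zero field. Apart from it and the bijection, our main tools are Wilson's algorithm and the Choquet--Deny theorem. We do not need the Laplacian with connection, the Fourier characterization of its inverse, the deformation of the amoeba, or the intersection theorem of \cite{LPS03}.

Several ideas come from earlier work. The relation between height and winding is from \cite{KPW00}. Its toroidal form is due to Dub\'edat and Gheissari \cite{DG15}, and Lemma \ref{wind} simplifies Sun's proof of that form by a path that jumps from tree to tree. Lemma \ref{hit} adapts to loop-erased walks the three-walk argument of Benjamini, Curien and Georgakopoulos \cite{BCG12}. The use of spanning trees to identify a dimer measure goes back to \cite{BP93}. Closely related results were obtained by Sheffield \cite{She06} for uniform weights and by Kenyon \cite{Ken19} for symmetric weights. The drifted tree arising in the two-periodic Aztec diamond is studied in \cite{BCJ22}.

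\section{Definitions and Facts}

\subsection{Basic structures}

Let $G=(V,E)$ be a connected graph embedded in the plane, invariant under $\Z^2$, with finite quotient $\G_1$. Every directed edge $e$ has a weight $c(e)$, and $c$ is periodic. Until Section 5.2 the weights are positive. Multiplying all the weights out of a vertex by a constant changes none of the measures below, so we assume that they sum to $1$. They are then the transition probabilities of a Markov chain on $V$, which we call \emph{the walk}.

The \emph{double graph} $G^d$ is obtained by superposing $G$ and its dual $G^*$. The vertices of $G$ and $G^*$ are black, and there is a white vertex wherever an edge crosses its dual. The first half of a directed edge $e$ of $G$ has weight $c(e)$, and the halves of dual edges have weight $1$. A \emph{dimer configuration} is a perfect matching $M$ of $G^d$.

\subsection{Temperley's bijection}

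The dimer at a black vertex is the first half of a directed edge of $G$ or $G^*$, which we call the \emph{arrow} of that vertex. Let $F$ be the set of arrows of the vertices of $G$. An edge crossed by a dual arrow is not in $F$. Also, $F$ has no cycle, because by Euler's formula a cycle would enclose an odd number of vertices of $G^d$. Thus $F$ is a spanning forest whose trees are infinite.

For a finite set $D\subset V$, the \emph{wired spanning tree measure} $m_D$ chooses one outgoing edge at each vertex of $D$, without creating a cycle, with probability proportional to the product of the weights. The \emph{branch} of $x\in D$ is the path obtained by following these edges from $x$ until it leaves $D$. We use two facts about $m_D$.

\begin{itemize}
\item \emph{Temperley's bijection} \cite{KPW00}. Let $D$ be the set of vertices inside a simple cycle of $G$. Collapse the cycle and its exterior to one vertex $r$. Then $m_D$ is the law of $F$ for the dimer model on the double of this finite graph, with $r$ and one face incident to $r$ removed.
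\item \emph{Wilson's algorithm} \cite{Wil96}. The branch of $x$ can be sampled as the loop erasure ($\LE$) of the walk from $x$, stopped when it leaves $D$. Given this branch, run an independent walk from $y$ until it meets the branch or leaves $D$. Its loop erasure is the corresponding initial part of the branch of $y$.
\end{itemize}

\subsection{Height function}

Each face of $G^d$ is a quadrilateral, whose \emph{diagonal} goes from its vertex in $G$ to its vertex in $G^*$. We draw the edges of $G^d$ and the diagonals as straight segments. (If curved arcs are needed, angles are measured by following tangents, and nothing changes.) Let $f$ and $f'$ be the faces on the two sides of an edge $bw$, with $f'$ following $f$ counterclockwise around the black vertex $b$. Let $\theta$ be the angle at $b$ between their diagonals. The \emph{height function} of $M$ is defined, up to a constant, by
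\begin{equation}\label{height}
h(f')-h(f)=\frac{\theta}{2\pi}-\mathbf 1_{\{bw\in M\}}.
\end{equation}
This is the height function of \cite{KPW00} and \cite{Sun16}, divided by $2\pi$. Its increments are bounded. For $x\in V$, we write $h(x)$ for the height of a face incident to $x$, chosen periodically.

The \emph{slope} of a $\Z^2$-invariant measure is the vector $\rho$ such that $\rho\cdot z=\E[h(x+z)-h(x)]$ for all $z\in\Z^2$. In particular, every $\Z^2$-periodic configuration has a slope.

\subsection{Gibbs measures}

A measure on dimer configurations is \emph{Gibbs} if, given the configuration outside a finite set of edges, each completion has probability proportional to its weight. The toroidal measure $\mu^B_N$ in a \emph{magnetic field} $B\in\mathbb R^2$ is the dimer measure on $\G^d_N$ with each weight multiplied by $e^{NB\cdot H}$, where $H$ is the vector of height changes around the torus.

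\begin{theorem}[{\cite[Chapters 8 and 9]{She05}; see \cite[Theorem 2.1 and Section 3.1]{KOS06}}]\label{class}
\leavevmode
\begin{enumerate}
\item[(a)] As $N\to\infty$, $\mu_N^B$ converges to an ergodic Gibbs measure $\mu^B$, which depends on $B$ only through its slope.
\item[(b)] If $\rho$ is interior to the convex hull of the slopes of the $\Z^2$-periodic configurations, then there is exactly one ergodic Gibbs measure of slope $\rho$.
\end{enumerate}
\end{theorem}

These references measure heights from a reference configuration, which only translates all the slopes by a fixed vector. Since $F$ is a local function of $M$, the limit of the cycle rooted spanning forests is the law of $F$ under $\mu^B$.

\section{Non-zero slope}

The weights play no role in this section. The \emph{winding} $W(\sigma)$ of a path $\sigma$ is the sum of its turning angles, left turns being positive.

\begin{lemma}\label{wind}
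There is a constant $C$, depending only on $G$, with the following property. If $\sigma$ is a simple path of $G$ from $x$ to $y$, and $j$ of its edges are not in $F$ in either direction, then
$$\Big|h(y)-h(x)-\frac{W(\sigma)}{2\pi}\Big|\le j+C.$$
\end{lemma}

\begin{proof}
Go from $x$ to $y$ through the faces of $G^d$ immediately to the left of $\sigma$, and add up the increments (\ref{height}). The angles add up to the total rotation of the diagonal. As the diagonal always starts on $\sigma$ and points to its left, this rotation differs from $W(\sigma)$ by a bounded amount.

We cross dimers of two kinds. Those at a vertex of $G$ on $\sigma$ are crossed clockwise around their black end, and contribute $+1$. Their arrows do not belong to $\sigma$. If $\sigma$ has $n$ edges, then $n-j$ of its $n+1$ vertices have their arrow on $\sigma$, so there are at most $j+1$ such dimers. Those at a white vertex of $\sigma$ are crossed counterclockwise, and contribute $-1$. They belong to dual arrows crossing $\sigma$, so there are at most $j$ of them. The total contribution of the dimers is therefore between $-j$ and $j+1$.
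\end{proof}

Let $d(x,y)$ be the least number of edges outside $F$ on a path of $G$ from $x$ to $y$.

\begin{prop}\label{ineq}
For any $\Z^2$-invariant measure of slope $\rho$, any $x\in V$ and any $z\in\Z^2$,
$$|\rho\cdot z|\le \E\,[d(x,x+z)].$$
\end{prop}

\begin{proof}
Let $z\neq0$, and let $L$ be at least the graph distance from $x$ to $x+z$. Define $d_L$ like $d$, using only paths of length at most $L$. For $0\le i<n$, join $x+iz$ to $x+(i+1)z$ by a path realizing $d_L$. Concatenate these paths and erase the loops. We get a simple path from $x$ to $x+nz$ with at most
$$J=\sum_{i=0}^{n-1}d_L\big(x+iz,\,x+(i+1)z\big)$$
edges outside $F$. It stays within distance $O(1)$ of the segment $[x,x+nz]$, where the constants may depend on $z$ and $L$ but not on $n$.

Take two points of this path where the coordinate along $z$ is minimal and maximal. They are within distance $O(1)$ of $x$ and of $x+nz$. The arc between them, extended by two half-lines parallel to $z$, is a simple curve, whose winding is zero by the theorem of turning tangents. Hence the arc has winding $O(1)$. Moving its ends to the nearest vertices of $G$ on the path and applying Lemma \ref{wind}, we obtain
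$$|h(x+nz)-h(x)|\le J+O(1).$$
Take expectations, divide by $n$ and let $n\to\infty$. This gives $|\rho\cdot z|\le\E[d_L(x,x+z)]$. Finally, $d_L$ decreases to $d$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By ergodicity, the number $k$ of trees is a.s. constant. Suppose that it is finite. Contracting each tree leaves a connected graph with $k$ vertices, so $d\le k-1$. Then $|\rho\cdot z|\le k-1$ for every $z\in\Z^2$, which forces $\rho=0$.
\end{proof}

The same inequality shows that Theorem \ref{class}(b) applies at slope zero.

\begin{lemma}\label{interior}
The origin is interior to the convex hull of the slopes of the $\Z^2$-periodic configurations.
\end{lemma}

\begin{proof}
Take a non-contractible simple cycle of $\G_1$, of homology class $\eta$, and complete $\eta$ to a basis $(\eta,\zeta)$ of $\Z^2$. Extend the cycle to a connected spanning subgraph with no other cycle. The duals of the remaining edges also form a connected spanning subgraph with one cycle, parallel to the first. Orient each of the two cycles in either way, and all other edges towards the cycles. This gives four periodic dimer configurations.

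In each of them $d(x,x+\eta)=0$ and $d(x,x+\zeta)=1$, so $\rho\cdot\eta=0$ and $|\rho\cdot\zeta|\le1$. By (\ref{height}), reversing either cycle changes $\rho\cdot\zeta$ by $\pm1$. The four configurations thus give three consecutive values, which must be $-1,0,1$. So there are two opposite non-zero slopes orthogonal to $\eta$. Since the simple cycles of $\G_1$ generate the homology of the torus, we can do this for two independent classes $\eta$.
\end{proof}

\section{Zero slope}

We first show that wired spanning trees connect two given vertices by a short path, uniformly in the domain. An event is \emph{shift-invariant} if it is unaffected by deleting the first step of the walk.

\begin{lemma}\label{liouville}
Bounded harmonic functions of the walk are constant. A shift-invariant event has probability $0$ from every starting point, or probability $1$ from every starting point.
\end{lemma}

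\begin{proof}
Fix $o\in V$. The projection of the walk on $\G_1$ is a finite irreducible chain, so the walk visits $o+\Z^2$ infinitely often. Observed at these visits, it is a random walk on $\Z^2$ whose steps generate the group. The bounded harmonic functions of such a walk are constant, by the Choquet--Deny theorem \cite{CD60}. By optional stopping, a bounded harmonic function on $V$ is therefore constant on $o+\Z^2$, and then everywhere. The probability of a shift-invariant event is a bounded harmonic function of the starting point. It is thus constant, and the constant is $0$ or $1$ by L\'evy's zero-one law.
\end{proof}

\begin{lemma}\label{hit}
Let $X$ and $Y$ be independent walks from $x$ and $y$. Almost surely, $Y$ visits a vertex which belongs to $\LE(X[0,t])$ for all large $t$.
\end{lemma}

\begin{proof}
If the walk is recurrent, take the vertex $x$. Suppose that it is transient. Then $\gamma=\LE(X)$ is an infinite simple path, each of whose vertices belongs to $\LE(X[0,t])$ for all large $t$. We must show that $Y$ hits $\gamma$.

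Call a fixed path \emph{avoided} if the walk a.s. visits it only finitely often. By Lemma \ref{liouville}, this does not depend on the starting point, and a path which is not avoided is a.s. hit. Suppose that $\gamma$ is avoided with positive probability. Let $X^1,X^2,X^3$ be independent copies of $X$ conditioned on this event, with loop erasures $\gamma^1,\gamma^2,\gamma^3$. The law of each $X^i$ is absolutely continuous with respect to that of $X$, so a.s. $X^i$ visits $\gamma^j$ finitely often for $j\ne i$. The three paths $\gamma^i$ are thus eventually disjoint. By planarity they have a cyclic order at infinity, which we denote by $\varepsilon\in\{-1,1\}$.

Condition on $X^1$ and $X^2$. Join the tails of $\gamma^1$ and $\gamma^2$ into a bi-infinite simple path, which cuts the plane in two. The walk $X^3$ eventually stays on one side, and by Lemma \ref{liouville} it is a.s. the same side. The path $\gamma^3$ also ends on that side, and this determines $\varepsilon$. So $\varepsilon$ is a.s. unchanged when $X^3$ is replaced by an independent copy. The same holds for $X^1$ and for $X^2$. Replacing the three walks one after another, we see that $\varepsilon$ is a.s. constant. But exchanging $X^1$ and $X^2$ preserves the law and changes the sign of $\varepsilon$, a contradiction.
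\end{proof}

\begin{prop}\label{conn}
Let $x,y\in V$ and $\delta>0$. There is an $L$ such that, whenever $D$ contains the balls of radius $L$ around $x$ and $y$, the branches of $x$ and $y$ merge within $L$ steps of both with $m_D$-probability at least $1-\delta$.
\end{prop}

\begin{proof}
By Lemma \ref{hit} we can choose $L$ so that, with probability at least $1-\delta/2$, the path $Y[0,L]$ meets $\LE(X[0,t])$ for every $t\ge L$. We also require the same bound with $X$ and $Y$ exchanged. Neither walk leaves $D$ by time $L$. Run Wilson's algorithm from $x$ and then from $y$. It shows that, with probability at least $1-\delta/2$, the branch of $y$ reaches that of $x$ within $L$ steps. The other order shows that, with probability at least $1-\delta/2$, the branch of $x$ reaches that of $y$ within $L$ steps. Both events concern the same vertex, the first one common to the two branches.
\end{proof}

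\begin{proof}[Proof of Theorem \ref{B}]
Let $D_n$ be the set of vertices inside a simple cycle of $G$ surrounding $[-2n,2n]^2$. By Temperley's bijection, $m_{D_n}$ comes from the dimer measure on a finite subgraph of $G^d$. For large $n$, this subgraph agrees with $G^d$ on $[-3n/2,3n/2]^2$. Translate the dimer configuration by a uniform vector of $[-n,n]^2\cap\Z^2$, and let $\nu$ be a subsequential weak limit of the resulting laws. Then $\nu$ is invariant and Gibbs.

The event in Proposition \ref{conn} depends on finitely many edges, and the bound is uniform in $D$, so it passes to $\nu$. Hence $F$ is $\nu$-a.s. connected. The ergodic components of an invariant Gibbs measure are Gibbs \cite[Chapter 14]{Geo11}, so there is an ergodic Gibbs measure $\nu'$ under which $F$ is a.s. connected. By Theorem \ref{A}, its slope is zero. By Lemma \ref{interior} and Theorem \ref{class}(b), $\nu'=\mu$.
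\end{proof}

\section{Wired boundary and vanishing weights}

We now prove Theorem \ref{C}. Let $g_D(x,v)$ be the expected number of visits to $v$ by the walk from $x$ before it leaves $D$. On $D$, this is the inverse of the Laplacian $\Delta f(x)=\sum_{e=xy}c(e)\big(f(x)-f(y)\big)$ with zero boundary values. Fix finite sets $D_n$ increasing to $V$. Sun's condition is the following.

\medskip
\noindent$(\star)$ \emph{For every edge $xy$ and vertex $v$, the difference $g_{D_n}(x,v)-g_{D_n}(y,v)$ converges, and its limit tends to $0$ as the distance from $x$ to $v$ tends to infinity.}

\subsection{Wired boundary}

Here we compare two determinantal kernels, as in \cite{Sun16}, but the uniqueness we need comes from Lemma \ref{liouville}.

\begin{prop}\label{wired}
Condition $(\star)$ holds, and $m_{D_n}$ converges to the law of $F$ under $\mu^0$.
\end{prop}

\begin{proof}
Let $e_i=x_iy_i$, $1\le i\le k$, be directed edges with distinct tails in $D$. By the matrix-tree theorem, the partition function of $m_D$ is the determinant of $\Delta$ on $D$. Forcing the edge $e_i$ replaces row $x_i$ by $c(e_i)(\mathbf 1_{x_i}-\mathbf 1_{y_i})$. Therefore
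\begin{equation}\label{det}
m_D(e_1,\dots,e_k\in F)=\prod_i c(e_i)\,\det\big(g_D(x_i,x_j)-g_D(y_i,x_j)\big)_{i,j}.
\end{equation}

Orient the edges periodically, so that a function on white vertices becomes an antisymmetric function $\omega$ on directed edges. Set $K\omega(x)=\sum_{e=xy}c(e)\omega(e)$ for $x\in V$. For a face $f$ of $G$, let $K\omega(f)$ be the sum of $\omega$ counterclockwise around $f$. The four signs around a face of $G^d$ have product $-1$, so $K$ is a Kasteleyn matrix. By \cite[Section 4]{KOS06}, it has an inverse $K^{-1}$, whose entries tend to $0$ with the distance, such that
$$\mu^0(b_1w_1,\dots,b_kw_k\in M)=\prod_i K(b_i,w_i)\,\det\big(K^{-1}(w_i,b_j)\big)_{i,j}.$$
The column of $K^{-1}$ indexed by $v\in V$ sums to zero around every face. It is thus of the form $xy\mapsto\phi_v(x)-\phi_v(y)$, where $\phi_v(v)=0$, $\Delta\phi_v=\mathbf 1_v$ and $\phi_v(x)=o(|x|)$. So $\mu^0$ satisfies (\ref{det}) with $\phi_v$ in place of $g_D(\cdot,v)$. It remains to show that $g_{D_n}(\cdot,v)-g_{D_n}(v,v)$ tends to $\phi_v$.

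These functions have uniformly bounded increments. Indeed, let $\pi$ be the positive periodic invariant measure of the walk, lifted from $\G_1$. An excursion from $y$ visits $v$ at most $\pi(v)/\pi(y)$ times on average \cite[Theorem 1.7.6]{Nor97}. Hence, for an edge $xy$,
\begin{equation}\label{lip}
g_D(x,v)-g_D(y,v)\le\E_x[\text{number of visits to $v$ before hitting $y$}]\le\frac{\pi(v)}{\pi(y)\,c(yx)}.
\end{equation}

Write a subsequential limit as $\phi_v+u$. Then $u$ is harmonic, has bounded increments and vanishes at $v$. Since $g_D(x,v)\le g_D(v,v)$, we also have $u(x)\le-\phi_v(x)=o(|x|)$. For $z\in\Z^2$, the function $u(\cdot+z)-u$ is bounded and harmonic, so it is a constant $\ell$. Then $n\ell=u(v+nz)\le o(|n|)$ as $n\to\pm\infty$, so $\ell=0$. Thus $u$ is periodic, hence bounded, hence zero.
\end{proof}

By Propositions \ref{conn} and \ref{wired}, $F$ is $\mu^0$-a.s. connected. By Theorem \ref{A}, $\mu^0$ has slope zero. By Theorem \ref{class}(a), $\mu^B=\mu^0$ whenever $\mu^B$ has slope zero. This proves the first part of Theorem \ref{C}. It also gives Theorem \ref{B} for the measures $\mu^B$ without using Theorem \ref{class}(b).

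\subsection{Vanishing weights}

Now let $c\ge0$, the edges of weight zero being deleted from $G^d$. For the model to be defined, some configuration must have positive weight. Following its arrows, the walk can reach infinitely many vertices from any starting point. The proof of Theorem \ref{A} is unchanged.

Assume $(\star)$. The origin need not be an interior slope, so we use the argument of Section 5.1. There (\ref{lip}) served only to get subsequential limits with bounded increments, which $(\star)$ now provides. So only Lemmas \ref{liouville} and \ref{hit} have to be checked.

Let $o$ be a vertex whose projection is recurrent for the walk on $\G_1$. We claim that this projection lies on two directed closed paths of positive weight with independent homology classes $z_1,z_2$. Otherwise the walk from $o$ is confined to a strip, which cannot be reached from some translate $o'$ of $o$. Summing $(\star)$ along a path from $o$ to $o'$ shows that $\lim_n g_{D_n}(o,v)$ is finite and tends to $0$ as $v\to\infty$ in the strip. This is impossible, since the walk spends its first $t$ steps in a fixed set of $O(t)$ vertices.

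Closed curves with independent classes intersect, so the walk on $\G_1$ has only one recurrent class. Moreover, for $z\in\Z^2$, the bi-infinite lift of the first closed path through $o$ crosses that of the second through $o+z$. So the walk can go from some $o+az_1$ to some $o+z+bz_2$, with $a,b\in\Z$. Hence the steps of the walk observed on $o+\Z^2$ generate $\Z^2$ as a group, and the proof of Lemma \ref{liouville} applies.

If this observed walk is transient, then every vertex of $G$ is transient, and the proof of Lemma \ref{hit} is unchanged. If it is recurrent, then it is irreducible, and the vertices above the recurrent class of $\G_1$ form a single recurrent class in $G$. The first of them visited by $X$ is never erased, and $Y$ visits it. This proves Lemma \ref{hit}, and completes the proof of Theorem \ref{C}. \qed

\section{Remarks and open questions}

The phase diagram of \cite{Sun16} is now valid for all positive weights. The forest is connected exactly for the fields $B$ of slope zero, and $B=0$ is one of them.

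When weights vanish, Theorem \ref{B} does need some hypothesis. On the square grid, give positive weight only to the edges pointing to the right. Then $F$ is the union of all horizontal lines, and the slope is zero when all dual arrows point to the left.

Our proof counts components without counting their ends. It would be interesting to have an equally short proof that the tree of Theorem \ref{B} has one end.

\end{document}
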